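\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\pr}{\mathsf{P}}
\newcommand{\ep}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\pf}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf An elementary proof of the precise rates\\ in the law of the iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\sc Abstract.}\quad Let $S_n$ be a random walk with step $X$ and let
$M_n=\max_{k\le n}|S_k|$. For $a>-1$ and $b>-1/2$, Zhang (2006) used strong
approximation to find the exact growth of
$$\sum_{n=1}^\infty\frac{(\log n)^a(\log\log n)^b}{n}\,
\pr\big\{M_n\ge\epsilon\sigma\sqrt{2n\log\log n}\big\}
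\quad\text{as }\epsilon\searrow\sqrt{1+a},$$
and of the same series for $|S_n|$. We give a short proof of this theorem and of
its converse that needs neither a coupling nor a Berry--Esseen inequality. It uses
one truncation and Lindeberg's replacement argument, stopped at a first passage
time. The proof also shows that Zhang's sufficient condition
$\ep X^2I\{|X|\ge t\}=o(1/\log\log t)$ is necessary.

\bigskip
{\bf Keywords:} law of the iterated logarithm, precise asymptotics,
Lindeberg's method, reflection principle.

\bigskip
{\bf AMS subject classification:} Primary 60F15, Secondary 60G50.

\section{Introduction and main results.}

Consider i.i.d.\ real random variables $X,X_1,X_2,\ldots$, their partial sums
$S_n$, and the maxima $M_n=\max_{k\le n}|S_k|$. With the convention
$\log x=\ln(x\vee e)$, write
$$L_n=\log\log n,\qquad \phi(n)=\sqrt{2nL_n},\qquad D(t)=\ep X^2I\{|X|\ge t\}.$$
For centered $X$ with variance $\sigma^2\in(0,\infty)$, the law of the iterated
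logarithm identifies $\sigma$ as the almost sure upper limit of $M_n/\phi(n)$ and
of $|S_n|/\phi(n)$. Two series attached to this law were evaluated asymptotically
by Gut and Sp\u{a}taru (2000).

\bigskip\noindent{\bf Theorem A} {\it For such an $X$,
$$\sum_{n=1}^\infty\frac{\pr\{|S_n|\ge\epsilon\sqrt{nL_n}\}}{n\log n}
\sim\frac{\sigma^2}{\epsilon^2}\qquad(\epsilon\searrow0).$$
If also $\ep X^2(\log\log|X|)^{p}<\infty$ with $p>1$, and
$a_n=O(\sqrt n\,L_n^{-\gamma})$ with $\gamma>1/2$, then
$$\sum_{n=1}^\infty\frac{\pr\{|S_n|\ge\epsilon\sigma\phi(n)+a_n\}}{n}
\sim\frac1{\sqrt{\epsilon^2-1}}\qquad(\epsilon\searrow1).$$}

Zhang (2006) extended both relations to general weights and to $M_n$, weakened
the hypotheses, and proved converses. That proof cuts each summand into three
pieces, after Feller and Einmahl, and couples the smallest pieces with a Wiener
process by Sakhanenko's strong approximation theorem. The resulting errors are
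then summed one by one. Strong approximation is also the tool in the later moment
version of Xiao and Yin (2017). For $|S_n|$ alone, Zhao (2006) obtained
(\ref{main1}) below under the stronger assumption
$\ep X^2(\log|X|)^{a+1}(\log\log|X|)^{b+1}<\infty$.

Our aim is to prove Zhang's two theorems by elementary means. To treat sums and
maxima together, let $(R_n,\kappa)$ denote either $(|S_n|,1)$ or $(M_n,2)$. Each
statement holds for each of the two choices, and no moment of $X$ is assumed in
advance.

\begin{theorem}\label{th1}
Fix $a>-1$, $b>-1/2$, $\sigma\in(0,\infty)$ and $\tau\in\mathbb R$. Put
$r=\sqrt{1+a}$ and $w_n=(\log n)^aL_n^b/n$, and assume that
\begin{equation}\label{shift}
a_n(\epsilon)L_n\to\tau\quad\text{as } n\to\infty\text{ and }\epsilon\searrow r.
\end{equation}
Then
\begin{equation}\label{main1}
\lim_{\epsilon\searrow r}(\epsilon^2-r^2)^{b+1/2}\sum_{n=1}^\infty w_n
\pr\big\{R_n\ge\sigma\phi(n)(\epsilon+a_n(\epsilon))\big\}
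=\frac{\kappa\,e^{-2\tau r}}{r\sqrt\pi}\,\Gamma(b+1/2)
\end{equation}
if and only if both
\begin{equation}\label{mom}
\ep X=0,\qquad \ep X^2=\sigma^2,\qquad
\ep\big[X^2(\log|X|)^a(\log\log|X|)^{b-1}\big]<\infty
\end{equation}
and
\begin{equation}\label{tail}
D(t)\log\log t\to0\quad\text{as }t\to\infty.
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
Fix $b>-1$, $\sigma\in(0,\infty)$ and a sequence $a_n=O(1/L_n)$. Put
$$B_1=\frac{\Gamma(b+3/2)}{(b+1)\sqrt\pi},\qquad
B_2=2B_1\sum_{k=0}^\infty\frac{(-1)^k}{(2k+1)^{2b+2}}.$$
Then
\begin{equation}\label{main2}
\lim_{\epsilon\searrow0}\epsilon^{2(b+1)}\sum_{n=1}^\infty\frac{L_n^b}{n\log n}
\pr\big\{R_n\ge\sigma\phi(n)(\epsilon+a_n)\big\}=B_\kappa
\end{equation}
if and only if $\ep X=0$ and $\ep X^2=\sigma^2$.
\end{theorem}

\begin{remark}\rm
These are Theorems 1.1 and 1.2 of Zhang (2006), with one improvement. In place of
(\ref{tail}), the converse proved there gives only
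$\liminf_{t\to\infty}D(t)\log\log t=0$.
\end{remark}

\begin{remark}\rm
The simplification comes from two observations. First, a walk that switches to
normal steps at a stopping time is compared with a normal variable by the same
telescoping sum as $S_n$. If it switches on reaching the barrier, its remaining
steps are symmetric, and this produces the factor $\kappa=2$. Second, after
truncation at a small multiple of $\phi(n)$, replacing one step causes an error
only when the sum of the others is already large. The small probability of this
event pays for the smoothing of the indicator function.

The ingredients have earlier sources. The replacement argument is Lindeberg's
(1922). Its use for adapted summands, as in the martingale central limit theorem,
and the reflection at a first passage time are classical; see L\'evy (1937).
Comparison of $S_n$ with a normal law of truncated variance is used for such
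series by Li, Wang and Rao (1992) and by Li, Nguyen and Rosalsky (2005). The plan
of treating the normal case first follows Gut and Sp\u{a}taru and Zhang, and the
symmetrization in Section 4.2 is taken from Zhang's proof.
\end{remark}

Section 2 evaluates the normal series, Section 3 compares $R_n$ with its normal
counterpart, and Section 4 deduces the theorems. For Theorem \ref{th1} we quote
only textbook facts: the normal tail asymptotics, the weak law of large numbers,
and the maximal inequalities of Doob and L\'evy. Propositions \ref{p22} and
\ref{p32} serve only Theorem \ref{th2}, and they also use Donsker's theorem and
the law of the Brownian maximum. Below, $N$ is a standard normal variable and $W$
a standard Wiener process. Constants $C$ may depend on the law of $X$ and on the
fixed parameters, and $f\asymp g$ means that $f/g$ stays between two positive
constants.

\section{Normal cases.}

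We use the abbreviations
$$(\beta,\theta)=(b+\tfrac12,\ \epsilon^2-r^2)\ \text{ for Theorem \ref{th1}},
\qquad(\beta,\theta)=(b+1,\ \epsilon^2)\ \text{ for Theorem \ref{th2}},$$
and $m_n(\theta)=\theta^\beta L_n^{\beta-1}/(n\log n)$. In both cases $\beta>0$
and $\theta\searrow0$. Any fixed number of terms of our normalized series
contributes $O(\theta^\beta)$, so initial terms may always be discarded.

\begin{proposition}\label{p21}
In the setting of Theorem \ref{th1}, let $0\le\sigma_n\uparrow s\in(0,\infty)$ and
define
$$\Psi_n(x)=\pr\big\{\sigma_n|N|\ge x\sqrt{2L_n}\big\},\qquad
\Lambda(\epsilon)=\theta^\beta\sum_n w_n\Psi_n(\epsilon+a_n(\epsilon)).$$
Then $\Lambda(\epsilon)\to e^{-2\tau r}\Gamma(\beta)/(r\sqrt\pi)$ as
$\epsilon\searrow r$ if and only if $(1-\sigma_n^2)L_n\to0$. If $s>1$, then
$\Lambda(\epsilon)=\infty$ for all $\epsilon$ close to $r$.
\end{proposition}

\begin{proposition}\label{p22}
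Let $\zeta_1=|N|$ and $\zeta_2=\sup_{0\le t\le1}|W(t)|$. For $b>-1$,
$$\int_0^\infty u^b\,\pr\{\zeta_\kappa\ge\sqrt{2u}\}\,du=B_\kappa.$$
\end{proposition}

One lemma converts all our series into integrals.

\begin{lemma}\label{riem}
If $g\ge0$ is bounded and nonincreasing on $[0,\infty)$, then
$$\lim_{\theta\searrow0}\sum_n m_n(\theta)g(\theta L_n)
=\int_0^\infty u^{\beta-1}g(u)\,du.$$
\end{lemma}

\pf{Proof.} Divide $m_n(\theta)$ by the integral of $u^{\beta-1}$ over
$[\theta L_{n-1},\theta L_n]$, or over $[\theta L_n,\theta L_{n+1}]$. Both ratios
are free of $\theta$ and tend to $1$. On the first interval
$g\ge g(\theta L_n)$, and on the second $g\le g(\theta L_n)$. Sum over
$n\ge n_0$, let $\theta\searrow0$, and then let $n_0\to\infty$.\done

\pf{Proof of Proposition \ref{p21}.} Since
$\pr\{|N|\ge z\}\sim\sqrt{2/\pi}\,z^{-1}e^{-z^2/2}$ as $z\to\infty$,
\begin{equation}\label{mills}
\Psi_n(x)\sim\frac{s}{x\sqrt{\pi L_n}}\,e^{-x^2L_n/\sigma_n^2}
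\quad\text{uniformly on compact subsets of }(0,\infty).
\end{equation}
By (\ref{shift}), $(\epsilon+a_n(\epsilon))^2L_n=\epsilon^2L_n+2\tau r+o(1)$.
Hence, with $d_n=\sigma_n^{-2}-1$,
$$\Lambda(\epsilon)=\Big(\frac{s\,e^{-2\tau r/s^2}}{r\sqrt\pi}+o(1)\Big)J(\epsilon)+o(1),
\qquad J(\epsilon)=\sum_n m_n(\theta)\,e^{-\theta L_n}\,e^{-\epsilon^2d_nL_n}.$$
Without the last exponential factor, $J(\epsilon)$ would tend to $\Gamma(\beta)$
by Lemma \ref{riem}.

If $s>1$, then $d_n$ has a negative limit. For small $\theta$ the terms of $J$
eventually exceed $m_n(\theta)$, so $J=\infty$. If $s<1$, then $d_nL_n\to\infty$
and $J\to0$. If $s=1$ and $d_nL_n\to0$, then $J\to\Gamma(\beta)$.

In the remaining case, $d_n\downarrow0$ and $d_kL_k\ge2\gamma>0$ for infinitely
many $k$. For such $k$ choose $\epsilon$ so that $\theta=1/L_k$. By monotonicity,
$d_nL_n\ge\gamma$ whenever $1/2\le\theta L_n\le1$. Lemma \ref{riem} applies to
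$e^{-u}I\{1/2\le u\le1\}$ by subtraction, so along these $\epsilon$,
$$\limsup J(\epsilon)\le\Gamma(\beta)
-(1-e^{-r^2\gamma})\int_{1/2}^1u^{\beta-1}e^{-u}\,du<\Gamma(\beta).$$
Thus the stated limit holds exactly when $d_nL_n\to0$.\done

\pf{Proof of Proposition \ref{p22}.} For $q>0$, Fubini's theorem gives
$$\int_0^\infty u^b\,\pr\{|N|\ge q\sqrt{2u}\}\,du
=\frac{\ep|N|^{2b+2}}{(b+1)(2q^2)^{b+1}}=\frac{B_1}{q^{2b+2}}.$$
This settles $\kappa=1$. For $\kappa=2$, integrate term by term the classical
formula (Billingsley, 1968, Section 11)
$$\pr\{\zeta_2\ge x\}=2\sum_{k=0}^\infty(-1)^k\pr\{|N|\ge(2k+1)x\},\qquad x>0,$$
whose partial sums lie between $0$ and $2\pr\{|N|\ge x\}$.\done

\section{Truncation and replacement.}

For $t>0$ let $X^{(t)}=(-t)\vee(X\wedge t)$ and $v(t)=\Var X^{(t)}$. Every
additive error in the proof of Theorem \ref{th1} will be bounded by a multiple of
$$\rho_n=n\,\ep\big[(|X|/\phi(n))^3\wedge1\big]+n^{-1/3}.$$
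We prove one comparison for each theorem.

\begin{proposition}\label{p31}
Assume $\ep X=0$ and $0<\ep X^2<\infty$. Put $c=r/30$, and define $\Psi_n$ with
$\sigma_n^2=v(c\phi(n))$. Then, as $n\to\infty$, uniformly in $|x-r|\le c$,
$$\pr\{R_n\ge x\phi(n)\}=(\kappa+o(1))\Psi_n(x)+O(\rho_n).$$
\end{proposition}

\begin{proposition}\label{p32}
Assume $\ep X=0$, $\ep X^2=1$ and $\alpha_n\to0$. There is a constant $C$ such
that, for each $\eta>0$, all large $n$ and all $x\ge0$,
$$\big|\pr\{R_n\ge(x+\alpha_n)\sqrt n\}-\pr\{\zeta_\kappa\ge x\}\big|
\le\min(\eta,Ce^{-x})+n\pr\{X^2>n\}.$$
\end{proposition}

We first record three standard facts, with their proofs.

\begin{lemma}\label{trunc}
If $\ep X=0$ and $\ep X^2<\infty$, then $v$ is nondecreasing,
$$|\ep X^{(t)}|\le D(t)/t\qquad\text{and}\qquad
\tfrac34D(2t)\le\ep X^2-v(t)\le2D(t).$$
\end{lemma}

\pf{Proof.} We have $2v(t)=\ep(X_1^{(t)}-X_2^{(t)})^2$, and
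$|X_1^{(t)}-X_2^{(t)}|$ is nondecreasing in $t$. Next,
$|\ep X^{(t)}|\le\ep(|X|-t)^+\le\min(D(t)/t,\sqrt{D(t)})$. Finally,
$\ep X^2-v(t)=\ep(X^2-t^2)^++(\ep X^{(t)})^2$.\done

\begin{lemma}\label{sum}
Let $H(t)=t^2(\log t)^a(\log\log t)^{b-1}$ and $K>0$. The following are equivalent:
$$\ep H(|X|)<\infty;\qquad\sum_n w_n\rho_n<\infty;\qquad
\sum_n nw_n\pr\{|X|\ge K\phi(n)\}<\infty.$$
\end{lemma}

\pf{Proof.} Let $\nu$ be the last $n$ with $\phi(n)\le t$, so that
$\nu\sim t^2/(2\log\log t)$ as $t\to\infty$. Since $nw_n$ is slowly varying,
comparison with integrals gives
$$\sum_{n\le\nu}nw_n\asymp\nu^2w_\nu\asymp H(t),\qquad
t^3\sum_{n>\nu}\frac{nw_n}{\phi(n)^3}\asymp\nu^2w_\nu\asymp H(t).$$
Take $t=|X|$ or $t=|X|/K$, integrate, and note that $\sum w_nn^{-1/3}<\infty$.\done

\begin{lemma}\label{expo}
Let $\xi_1,\ldots,\xi_n$ be independent and centered, with
$\sum\ep\xi_j^2\le V$. Assume that each $\xi_j$ is normal or satisfies
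$|\xi_j|\le h$. For $\lambda>0$ and real $x$,
$$\pr\Big\{\max_{k\le n}|\xi_1+\cdots+\xi_k|\ge x\Big\}
\le2\exp\big(-\lambda x+\tfrac12\lambda^2e^{\lambda h}V\big).$$
\end{lemma}

\pf{Proof.} The bound
$\ep e^{\pm\lambda\xi_j}\le\exp(\frac12\lambda^2e^{\lambda h}\ep\xi_j^2)$ is
clear in the normal case. In the bounded case it follows from
$e^z\le1+z+\frac12z^2e^{|z|}$. Apply Doob's inequality to the two submartingales
$e^{\pm\lambda(\xi_1+\cdots+\xi_k)}$.\done

\pf{Proof of Proposition \ref{p31}.} Let $n$ be large, and write $L=L_n$,
$\delta=L^{-2}$ and $t=c\phi(n)$. By (\ref{mills}), uniformly for $x$ in compact
subsets of $(0,\infty)$,
\begin{equation}\label{stable}
\Psi_n\big(x+o(1/L)\big)\sim\Psi_n(x).
\end{equation}

{\it Step 1: truncation.} Put
$$Y_k=\frac{X_k^{(t)}-\ep X^{(t)}}{\phi(n)},\qquad Q_k=Y_1+\cdots+Y_k.$$
Then $|Y_k|\le2c$, $n\ep Y_1^2=\sigma_n^2/(2L)$ and $n\ep|Y_1|^3\le C\rho_n$.
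Outside an event of probability at most $n\pr\{|X|>t\}\le C\rho_n$, no $X_k$ with
$k\le n$ is changed by the truncation, and then Lemma \ref{trunc} gives
$$\max_{k\le n}\Big|\frac{S_k}{\phi(n)}-Q_k\Big|
\le\frac{nD(t)}{t\phi(n)}=\frac{D(t)}{2cL}=o(1/L).$$
By (\ref{stable}), it suffices to prove the assertion with $|Q_n|$ or
$\max_{k\le n}|Q_k|$ in place of $R_n/\phi(n)$, uniformly in $|x-r|\le2c$.

Let $G_1,\ldots,G_n$ be i.i.d.\ centered normal variables with variance
$\ep Y_1^2$, independent of the $Y_k$. Let $U$ be any sum containing, for each
$j\le n$, at most one of $Y_j$ and $G_j$. Lemma \ref{expo} with $h=2c$ and
$\lambda=(\ln L)/(4c)$ yields
$$\pr\{|U|\ge24c\}\le2\exp\big(-6\ln L+C(\ln L)^2/\sqrt L\big)\le C\delta^3.$$
Therefore
\begin{equation}\label{key}
n\,\delta^{-3}\,\ep|Y_1|^3\;\pr\{|U|\ge24c\}\le C\rho_n.
\end{equation}

{\it Step 2: replacement up to a stopping time.} Define
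$$Z_k=Q_k+G_{k+1}+\cdots+G_n,\qquad 0\le k\le n,$$
so that $\pr\{|Z_0|\ge x\}=\Psi_n(x)$. We claim that, uniformly in $|x-r|\le3c$
and in all stopping times $T\le n$ of the sequence $(Y_k)$,
\begin{equation}\label{stopped}
\pr\{|Z_T|\ge x\}=(1+o(1))\Psi_n(x)+O(\rho_n).
\end{equation}
Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$. For $y\ge26c$ let $f(z)=\chi((|z|-y)/\delta)$; then
$|f'''|\le C\delta^{-3}$. With $U_k=Z_k-Y_k=Z_{k-1}-G_k$,
$$f(Z_T)-f(Z_0)=\sum_{k=1}^nI\{T\ge k\}\big[f(U_k+Y_k)-f(U_k+G_k)\big].$$
Expand both terms in the bracket to second order about $U_k$ and take
expectations. The pair $(I\{T\ge k\},U_k)$ is independent of $(Y_k,G_k)$, and
$Y_k$, $G_k$ have the same first two moments. So only the remainders survive.
The remainder for $Y_k$ is zero unless $|U_k|\ge24c$, because $|Y_k|\le2c$ and
$f$ vanishes on $[-26c,26c]$. Thus
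$$|\ep f(Z_T)-\ep f(Z_0)|\le C\delta^{-3}\sum_{k=1}^n
\Big(\ep|Y_k|^3\,\pr\{|U_k|\ge24c\}+\ep|G_k|^3\Big)\le C\rho_n,$$
by (\ref{key}) and $n\delta^{-3}\ep|G_1|^3\le CL^6n^{-1/2}\le Cn^{-1/3}$.
The choices $y=x$ and $y=x-\delta$ give
$$\Psi_n(x+\delta)-C\rho_n\le\pr\{|Z_T|\ge x\}\le\Psi_n(x-\delta)+C\rho_n,$$
and (\ref{stopped}) follows from (\ref{stable}). Taking $T=n$ proves the case
$\kappa=1$.

\medskip
{\it Step 3: reflection.} Let $|x-r|\le2c$ and $A=\{\max_{k\le n}|Q_k|\ge x\}$.
On $A$ let $T$ be the first $k$ with $|Q_k|\ge x$. Off $A$ let $T=n$, so that
$|Z_T|=|Q_n|<x$ there. Given the $Y_k$, the variable $\Delta=Z_T-Q_T$ is centered
normal, possibly degenerate, with variance at most $\Var Z_0$. In particular
$\Delta Q_T\ge0$ with conditional probability at least $1/2$, whence
\begin{equation}\label{up}
\pr\{|Z_T|\ge x\}\ge\tfrac12\pr(A).
\end{equation}
If $x\le|Q_T|\le x+\delta$, then $|Z_T|\ge x+2\delta$ forces $\Delta Q_T>0$ or
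$|\Delta|\ge x$. Hence
\begin{equation}\label{low}
\pr\{|Z_T|\ge x+2\delta\}\le\big(\tfrac12+\Psi_n(x)\big)\pr(A)
+\pr\{|Q_T|>x+\delta\}.
\end{equation}
On the last event there is a $k$, namely $T$, with $|Y_k|>\delta$ and
$|Q_{k-1}|\ge x-2c\ge24c$. By independence, Markov's inequality and (\ref{key}),
$$\pr\{|Q_T|>x+\delta\}\le\sum_{k=1}^n\delta^{-3}\ep|Y_k|^3\,
\pr\{|Q_{k-1}|\ge24c\}\le C\rho_n.$$
By (\ref{stopped}) and (\ref{stable}), the left sides of (\ref{up}) and
(\ref{low}) are both $(1+o(1))\Psi_n(x)+O(\rho_n)$. Since $\Psi_n(x)\to0$
uniformly, we obtain $\pr(A)=(2+o(1))\Psi_n(x)+O(\rho_n)$, which is the case
$\kappa=2$.\done

\pf{Proof of Proposition \ref{p32}.} By Donsker's theorem, $R_n/\sqrt n-\alpha_n$
converges in law to $\zeta_\kappa$. The limit has a continuous distribution
function, so the difference in question tends to $0$ uniformly in $x$. Next,
$n|\ep X^{(\sqrt n)}|\le\sqrt n$ by Lemma \ref{trunc}. Applying Lemma \ref{expo}
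to $(X_j^{(\sqrt n)}-\ep X^{(\sqrt n)})/\sqrt n$, with $h=2$ and $\lambda=V=1$,
we get
$$\pr\{R_n\ge(x+\alpha_n)\sqrt n\}\le Ce^{-x}+n\pr\{X^2>n\}.$$
Letting $n\to\infty$ shows that also $\pr\{\zeta_\kappa\ge x\}\le Ce^{-x}$.
The assertion follows.\done

\section{Proofs of the theorems.}

Replacing $X$ by $X/\sigma$, we take $\sigma=1$. Let $\Sigma(\epsilon)$ be the
expression under the limit sign in (\ref{main1}) or (\ref{main2}), according to
the theorem considered.

\subsection{The direct parts.}

In each case we prove slightly more, for use in the converses.

\pf{Theorem \ref{th1}.} Assume only that
\begin{equation}\label{basic}
\ep X=0,\qquad0<\ep X^2<\infty,\qquad\ep H(|X|)<\infty,
\end{equation}
and let $\sigma_n^2=v(c\phi(n))$, which increases to $\ep X^2$. By Lemma
\ref{sum}, $\theta^\beta\sum w_n\rho_n\to0$. So Proposition \ref{p31} with
$x=\epsilon+a_n(\epsilon)$ gives
\begin{equation}\label{transfer}
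\Sigma(\epsilon)=(\kappa+o(1))\Lambda(\epsilon)+o(1)\qquad(\epsilon\searrow r),
\end{equation}
where, for $\epsilon$ near $r$, the two sides are finite or infinite together.
By Proposition \ref{p21}, (\ref{main1}) is therefore equivalent to
$(1-\sigma_n^2)L_n\to0$. Now Lemma \ref{trunc} gives
$$\tfrac34D(2c\phi(n))\le\ep X^2-\sigma_n^2\le2D(c\phi(n)).$$
Also $D$ is monotone, and $\log\log t\sim L_n$ for
$c\phi(n)\le t\le2c\phi(n+1)$. Consequently, under (\ref{basic}),
\begin{equation}\label{equiv}
\text{(\ref{main1}) holds}\iff\ep X^2=1\text{ and (\ref{tail}) holds}.
\end{equation}
This contains the direct part.\done

\pf{Theorem \ref{th2}.} We show that if $\ep X=0$ and $\ep X^2=s^2$ with
$0\le s<\infty$, then
\begin{equation}\label{scale}
\Sigma(\epsilon)\to s^{2b+2}B_\kappa\qquad(\epsilon\searrow0).
\end{equation}
If $s=0$, only indices with $a_n\le-\epsilon$ contribute. These satisfy
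$L_n\le C/\epsilon$, so $\Sigma(\epsilon)=O(\epsilon^{b+1})$. If $s>0$, dividing
$X$, $\epsilon$ and $a_n$ by $s$ reduces the claim to $s=1$. Apply Proposition
\ref{p32} with $x=\sqrt{2\theta L_n}$ and $\alpha_n=a_n\sqrt{2L_n}$, multiply by
$m_n(\theta)$, and sum. Since $L_n^b/\log n$ is bounded,
$$\sum_n m_n(\theta)\,n\pr\{X^2>n\}\le C\theta^\beta\,\ep X^2\to0.$$
Lemma \ref{riem} and Proposition \ref{p22} now give
$$\limsup_{\epsilon\searrow0}|\Sigma(\epsilon)-B_\kappa|
\le\int_0^\infty u^b\min\big(\eta,Ce^{-\sqrt{2u}}\big)\,du,$$
and the right side tends to $0$ with $\eta$.\done

\subsection{The converse parts.}

Assume (\ref{main1}) or (\ref{main2}). We first show that $\ep X^2<\infty$ and
$\ep X=0$. Let $X'$ be an independent copy of $X$, and put
$$\widetilde X=(X-X')/2,\qquad\widehat X=\widetilde XI\{|\widetilde X|\le K\}
\quad(K>0).$$
Denote the corresponding random walks by $\widetilde S_n$ and $\widehat S_n$.
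The variable $\widehat X$ is the average of $\widetilde X$ and
$2\widehat X-\widetilde X$, which have the same law by symmetry. Hence, for all
real $y$,
\begin{equation}\label{symm}
\pr\{|\widehat S_n|\ge y\}\le2\pr\{|\widetilde S_n|\ge y\}
\le4\pr\{|S_n|\ge y\}\le4\pr\{R_n\ge y\}.
\end{equation}
So the expression $\Sigma(\epsilon)$ formed with $|\widehat S_n|$ has an upper
limit that is bounded uniformly in $K$. Section 4.1 applies to the bounded
centered variable $\widehat X$. For Theorem \ref{th1}, (\ref{transfer}) and the
last assertion of Proposition \ref{p21} rule out $\ep\widehat X^2>1$. For Theorem
\ref{th2}, (\ref{scale}) bounds $\ep\widehat X^2$ uniformly in $K$. Letting
$K\to\infty$ gives $\ep\widetilde X^2<\infty$, and so $\ep X^2<\infty$.

If $\ep X\ne0$, then for each $\epsilon$ near its limit the probabilities in
$\Sigma(\epsilon)$ tend to $1$ by the weak law of large numbers, and
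$\Sigma(\epsilon)=\infty$. Thus $\ep X=0$. For Theorem \ref{th2}, (\ref{scale})
now gives $\ep X^2=1$, which finishes its proof.

For Theorem \ref{th1} it remains to verify the rest of (\ref{basic}). The limit in
(\ref{main1}) is positive, so $\ep X^2>0$. Let
$p_n=\pr\{|\widetilde X|\ge4r\phi(n)\}$. The finite variance gives $np_n\to0$.
Hence, for large $n$, by L\'evy's inequality for symmetric walks and (\ref{symm}),
$$\tfrac12np_n\le1-(1-p_n)^n
\le\pr\Big\{\max_{k\le n}|\widetilde S_k|\ge2r\phi(n)\Big\}
\le4\pr\{R_n\ge2r\phi(n)\}.$$
Since $\Sigma(\epsilon)<\infty$ for $\epsilon$ near $r$, it follows that
$\sum nw_np_n<\infty$. Moreover
$$p_n\ge\pr\{|X|\ge9r\phi(n)\}\,\pr\{|X'|\le r\phi(n)\},$$
and the last factor tends to $1$. By Lemma \ref{sum}, $\ep H(|X|)<\infty$. Thus
(\ref{basic}) holds, and (\ref{equiv}) yields $\ep X^2=1$ and (\ref{tail}).\done

\end{document}
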